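\documentclass{amsart}
\usepackage{amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\epsilon}
\newcommand{\p}{\partial}
\newcommand{\ov}{\overline}
\newcommand{\pv}{\mathrm{p.v.}\!}
\newcommand{\LL}{\mathcal L}
\newcommand{\HH}{\mathcal H}
\newcommand{\RR}{\mathcal R}
\newcommand{\FF}{\mathcal F}
\newcommand{\TT}{\mathcal T}
\newcommand{\VV}{\mathcal V}
\newcommand{\WW}{\mathcal W}
\newcommand{\OO}{\mathcal O}
\newcommand{\BB}{\mathcal B}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The obstacle problem for nonlocal minimal surfaces]{Sharp regularity and analytic free boundaries in the obstacle problem for nonlocal minimal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
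We find the sharp modulus of continuity of the normal to a nonlocal minimal surface constrained by a $C^{1,\frac12+s}$ obstacle. For smooth or analytic obstacles, we prove that the free boundary is smooth or analytic near regular points. The same conclusion follows for the trace of a nonlocal minimal graph at points of stickiness.
\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns sets which contain a given obstacle and minimize the fractional perimeter of \cite{CRS},
$$\mathcal P^s_\Omega(E)=\frac12\iint_{\R^{2n}\setminus(\Omega^c)^2}\frac{|\chi_E(X)-\chi_E(Y)|}{|X-Y|^{n+2s}}\,dX\,dY,\qquad s\in(0,\tfrac12).$$
Caffarelli, De Silva and Savin \cite{CDS1} proved that $\p E$ is $C^{1,\frac12+s}$ near a contact point if the obstacle is $C^{1,\alpha}$ for some $\alpha>\frac12+s$. Our first theorem describes what happens at the exponent $\frac12+s$ itself.

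We write $X=(x,x_n)$ with $x\in\R^{n-1}$, and denote by $\BB_r$ and $B_r$ the balls of $\R^n$ and $\R^{n-1}$. The obstacle is $\OO=\{x_n<\varphi(x)\}$, where $\varphi(0)=0$, $\nabla\varphi(0)=0$ and
\begin{equation}\label{mod}
|\nabla\varphi(x)-\nabla\varphi(y)|\le M|x-y|^{\frac12+s}\,\omega(|x-y|)\quad\text{in }B_1 .
\end{equation}
Here $\omega\ge0$ is nondecreasing and $\omega(r)=1$ for $r\ge1$. We set
$$\Lambda(r):=1+\int_{\min\{r,1\}}^1\frac{\omega(t)}t\,dt.$$
We call $E$ a \emph{solution} if $0\in\p E$, $E\supset\OO\cap\BB_1$, and $E$ minimizes $\mathcal P^s_{\BB_1}$ among the sets which contain $\OO\cap\BB_1$ and agree with $E$ outside $\BB_1$.

\begin{thm}\label{T1}
Let $E$ be a solution and assume \eqref{mod}. Then $\p E\cap\BB_\delta$ is the graph of a function $u$ with
$$|\nabla u(x)-\nabla u(y)|\le C|x-y|^{\frac12+s}\Lambda(|x-y|),$$
where $\delta$ and $C$ depend only on $n,s,M$. In particular $u\in C^{1,\frac12+s}$ if
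\begin{equation}\label{dini}
\int_0^1\frac{\omega(t)}t\,dt<\infty,
\end{equation}
and for an arbitrary $C^{1,\frac12+s}$ obstacle at most one logarithm is lost.
\end{thm}

The theorem of \cite{CDS1} is the case $\omega(r)=r^\eps$. Neither \eqref{dini} nor the factor $\Lambda$ can be improved. To state this we fix, for the whole paper, $\gamma:=\frac12\min\{s,\frac12-s\}$.

\begin{thm}\label{T2}
Let $n\ge2$. Suppose that $r^{-\gamma}\omega(r)$ is nonincreasing and that \eqref{dini} fails. There are an obstacle satisfying \eqref{mod} and a solution for which
$$|\nabla u(re_1)-\nabla u(0)|\ge c\,r^{\frac12+s}\Lambda(r)\quad\text{for all small }r>0.$$
\end{thm}

For the linear obstacle problem, optimal regularity is due to \cite{CSS} for the fractional Laplacian. It was extended in \cite{CDS2} to obstacles whose H\"older exponent exceeds the critical one; see \cite{CROS,RTW} for general kernels. A sharp logarithmic loss at the critical exponent was found for the Signorini problem by R\"uland and Shi \cite{RSh}.

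The proof of Theorem \ref{T1} starts from the almost optimal estimate of \cite{CDS1}. In place of a monotonicity formula, we bound the distance from $u$ to the half-space solutions at every scale. For this we combine a blow-up scheme in the style of \cite{RS1,CROS} with linearization around half-space solutions, as in \cite{An,RSh}.

Our second topic is the free boundary $\Gamma:=\p\{u>\varphi\}$. Following \cite{CDS1}, a point $z\in\Gamma$ is \emph{regular} if $r^{-\frac32-s}\sup_{B_r(z)}(u-\varphi)$ does not tend to $0$ with $r$.

\begin{thm}\label{T3}
Let $n\ge3$, let $E$ be a solution, and assume \eqref{mod}, \eqref{dini}. For each $z\in\Gamma$ near $0$ there is $b(z)\in\R^{n-1}$ such that
$$(u-\varphi)(x)=\big(b(z)\cdot(x-z)\big)_+^{\frac32+s}+o\big(|x-z|^{\frac32+s}\big).$$
If $0\in\Gamma$ is regular, then in a neighborhood of $0$:
\begin{enumerate}
\item[(i)] $\Gamma$ is a $C^1$ hypersurface of $\R^{n-1}$;
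\item[(ii)] if $\varphi$ is $C^\infty$, then $\Gamma$ and $b$ are $C^\infty$;
\item[(iii)] if $\varphi$ is real analytic, then $\Gamma$ and $b$ are real analytic.
\end{enumerate}
\end{thm}

To our knowledge, the earlier results on free boundaries of this kind for nonlocal minimal surfaces stop at $C^{1,\alpha}$ \cite{CDS1,DSV2}. Higher regularity is known for linear, translation invariant operators. Smoothness was proved in \cite{DS,JN,AR,BRW}, and smoothness and analyticity for the fractional Laplacian in \cite{KPS,KRS}, by way of the extension problem.

We apply a partial hodograph transform \cite{KN} directly to the nonlinear integral equation. Then we introduce localized translations as parameters, a device which goes back to \cite{Ang,EPS} and was used for thin obstacles in \cite{KRS}. The main new point is Lemma \ref{key}: the transformed operator is analytic on a weighted H\"older space on which its linearization is bounded below.

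As an application, let $\Omega\subset\R^{n-1}$ be a bounded smooth domain, $n\ge3$, and let $E$ be locally $s$-minimizing in $\Omega\times\R$. Assume that the exterior datum is the subgraph $E_0$ of a continuous function $\psi_0$ and, as in \cite{DSV2}, that $(1+|X|)^{-n-2s}$ is integrable on $\p^*E_0\setminus(\Omega\times\R)$. In the cylinder, $E$ is the subgraph of a function $\psi\in C(\ov\Omega)\cap C^\infty(\Omega)$ \cite{DSV1,CC}. Dipierro, Savin and Valdinoci \cite[Theorem 1.1]{DSV2} recently showed that the graph of $\psi|_{\p\Omega}$ is a $C^{1,\alpha}$ submanifold near the points of stickiness, that is, where $\psi\ne\psi_0$.

\begin{cor}\label{C4}
The trace $\psi|_{\p\Omega}$ is $C^\infty$ on $\p\Omega\cap\{\psi\ne\psi_0\}$. It is real analytic there if $\p\Omega$ is real analytic.
\end{cor}

Section 2 contains the proofs of Theorems \ref{T1} and \ref{T2}. Theorem \ref{T3} is proved in Section 3, and Corollary \ref{C4} in Section 4.

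\section{Sharp regularity of the constrained surface}

We use the notation
$$m=n-1,\quad \sigma=\tfrac12+s,\quad\kappa=1+\sigma,\quad N=m+2\sigma,\quad\beta=\sigma-\gamma,\quad\theta=1-\sigma+\gamma.$$
Then $\beta>2s$, $\beta>\theta$ and $2\sigma+\theta=\kappa+\gamma<2$. We write $C^{\kappa+\gamma}$ for $C^{1,\sigma+\gamma}$.

We may assume that $r^{-\gamma}\omega(r)$ is nonincreasing, so that $\omega(r)\ge r^\gamma$ for $r\le1$. Indeed, $\sup_{t\ge1}t^{-\gamma}\omega(tr)$ is a nondecreasing majorant of $\omega$ with this property. It is at most $\sum_{k\ge0}2^{-k\gamma}\omega(2^{k+1}r)$, so it changes $\Lambda$ by a bounded factor.

Let $H_E(X)=\pv\int(\chi_{E^c}-\chi_E)(Y)|X-Y|^{-N}dY$ be the fractional curvature. For the subgraph of a function $u$ on $\R^m$, vertical integration gives $H_E(x,u(x))=2\HH u(x)$, where
$$\HH u(x):=\pv\int F\Big(\frac{u(x)-u(y)}{|x-y|}\Big)\frac{dy}{|x-y|^{m+2s}},\qquad F(t):=\int_0^t\frac{d\tau}{(1+\tau^2)^{N/2}}.$$
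The linearization of $\HH$ at a plane of slope $q$ is
$$L_qu(x):=\pv\int(u(x)-u(y))K_q(x-y)\,dy,\qquad K_q(\xi):=(|\xi|^2+(q\cdot\xi)^2)^{-N/2}.$$
The operator $L:=L_0$ is a multiple of $(-\Delta)^\sigma$, and $L_q$ reduces to it by a linear change of variables. If $\nabla u\in C^\beta(\R^m)$, then $L_qu(x)$ is bounded, continuous in $x$, and smooth in $q$ uniformly in $x$.

\begin{lem}\label{para}
If $\nabla u\in C^\beta(\R^m)$, then
$$\HH u(x)=L_{\nabla u(x)}u(x)+\RR u(x),\qquad\|\RR u\|_{C^\beta(\R^m)}\le C\|\nabla u\|^2_{C^\beta(\R^m)}.$$
\end{lem}

\begin{proof}
Let $A=\|\nabla u\|_{C^\beta}$, $t=(u(x)-u(x+\xi))/|\xi|$ and $t_0=-\nabla u(x)\cdot\xi/|\xi|$. Since $F(t_0)-F'(t_0)t_0$ is odd in $\xi$,
$$\RR u(x)=\int\frac{Q(t,t_0)}{|\xi|^{m+2s}}\,d\xi,\qquad Q:=F(t)-F(t_0)-F'(t_0)(t-t_0).$$
We have $|Q|\le C|t-t_0|^2$, $|\nabla Q|\le C|t-t_0|$ and $|t-t_0|\le2A\min\{1,|\xi|^\beta\}$. As functions of $x$, both $t$ and $t_0$ have $C^\beta$ seminorm at most $A$. So the $C^\beta$ norm of $Q$ in $x$ is at most $CA^2\min\{1,|\xi|^\beta\}$, which is integrable against $|\xi|^{-m-2s}$.
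\end{proof}

Let $E$ be a solution. By \cite[Lemma 2.5 and Theorem 2.6]{CDS1}, after a dilation depending only on $n,s,M$, the set $E$ coincides in $B_4\times(-4,4)$ with the subgraph of a function $u$ with $\|u\|_{C^{1,\beta}(B_4)}\le1$, and \eqref{mod} holds in $B_4$ with $M=1$. Moreover $H_E\ge0$, with equality off the obstacle, in the viscosity sense. These relations hold pointwise, because $H_E$ is continuous on a $C^{1,\beta}$ graph and the points touched by a ball from a given side are dense.

We multiply $u$ and $\varphi$ by a cutoff in $C_c^\infty(B_4)$ equal to $1$ in $B_3$, and set $w:=u-\varphi$. The difference between $E$ and the subgraph of $u$ contributes to $\frac12H_E$ a function $f(X)$ which is real analytic in $B_3\times(-3,3)$, with universal interior bounds. Thus
\begin{equation}\label{eq}
\min\{\HH u+f(x,u),\,w\}=0\quad\text{in }B_2.
\end{equation}
By Lemma \ref{para}, this can be written as
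\begin{equation}\label{eq2}
\min\{L_{\nabla u(x)}u(x)-k(x),\,w(x)\}=0\quad\text{in }B_2,\qquad\|k\|_{C^\beta(B_2)}\le C.
\end{equation}

Blow-ups of $u$ grow too fast for $L_q$ to be defined on them. Let
$$\varpi(t):=\max\{t^{\kappa-\gamma},t^{\kappa+\gamma}\},\qquad\|U\|_*:=\sup_{x\ne0}\frac{|U(x)|}{\varpi(|x|)}.$$
For continuous $U$ with $\|U\|_*<\infty$ we set
$$\LL_qU(x):=\pv\int\big[(U(x)-U(y))K_q(x-y)+U(y)K_q(y)\big]dy,\qquad\LL:=\LL_0.$$
This equals $L_qU(x)-L_qU(0)$ when the latter is defined. Since $2\sigma<\kappa-\gamma$ and $\kappa+\gamma<2\sigma+1$, for any cutoff $\eta$ equal to $1$ in $B_{2R}$ and $q$ in a bounded set,
\begin{equation}\label{tail}
\big|D^j_{x,q}\big(\LL_qU-L_q(\eta U)\big)\big|\le C(j,\eta)\|U\|_*\quad\text{in }B_R,\quad j\ge0.
\end{equation}
In particular $\LL_qU$ makes sense as a distribution, and it is stable under locally uniform convergence with bounded $\|\cdot\|_*$. If an increment or a derivative of $U$ is $O(|x|^a)$ at infinity with $a<2\sigma$, then $L_q$ maps it to the same increment or derivative of $\LL_qU$.

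Let $h(x):=(x_m)_+^\kappa$. Recall that $L(x_m)_+^\sigma$ vanishes for $x_m>0$ and equals $-c|x_m|^{-\sigma}$ for $x_m<0$. Integrating, we obtain
\begin{equation}\label{Lh}
\LL h=c_0(x_m)_-^{1-\sigma},\qquad\LL_q(b\cdot x)_+^\kappa=c(q,b)(b\cdot x)_-^{1-\sigma}\quad(b\ne0),
\end{equation}
with positive constants. Differentiation in $b$ shows that $\LL\big((x_m)_+^\sigma x_i\big)=0$ in $\{x_m>0\}$ for every $i$.

We quote the following linear results.

\smallskip
\noindent(L1) \cite[Corollary 1.3]{RTW}. Let $W$ and $g$ be bounded and continuous, with $\min\{LW-g,W-\phi\}=0$ in $B_1$. Then
$$\|W\|_{C^{1,s}(B_{1/2})}\le C\big(\|W\|_{L^\infty(\R^m)}+\|g\|_{L^\infty(B_1)}+\|\phi\|_{C^{1,s}(B_1)}\big).$$
If $g$ and $\phi$ are smooth, then $W\in C^{1,\sigma}_{loc}(B_1)$. (One reduces to $g=0$ by subtracting a potential of $g$; note that $1+s<2\sigma$.)

\smallskip
\noindent(L2) \cite[Theorem 1.5]{RTW}. Let $0\le V\in C^{1,\sigma}_{loc}(\R^m)$, with $0\in\p\{V>0\}$ and $|\nabla V|\le C(1+|x|)^{\sigma+\gamma}$. Suppose that in $\{V>0\}$ we have $L(\nabla V)=0$ and $L(V(\cdot+\tau)-V)\ge0$ for all $\tau$. Then $V=(b\cdot x)_+^\kappa$ for some $b$.

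\smallskip
\noindent(L3) \cite{RS1}. Let $W$ be continuous and vanish in $\{x_m\le0\}$. If $W$ is bounded, then $\|W\|_{C^\sigma(B_{1/2})}\le C(\|W\|_{L^\infty}+\|LW\|_{L^\infty(B_1^+)})$. If $LW=0$ in $\{x_m>0\}$ and $|W|\le C(1+|x|)^a$ with $a<2\sigma$, then $W=c(x_m)_+^\sigma$.

\smallskip
\noindent(L4) \cite{G}, \cite[Theorem 1.4]{AR}. If $D$ is a bounded smooth domain, $W$ is continuous, $LW=g$ in $D$ and $W=0$ outside $D$, then $\|W/d_D^\sigma\|_{C^{1,\gamma}(\ov D)}\le C\|g\|_{C^\theta(\ov D)}$. Here $d_D$ is a smooth regularization of the distance to $\p D$.

\begin{lem}\label{int}
Let $|x_0|=1$, $B=B_{1/2}(x_0)$ and $U\in C^{\kappa+\gamma}_{loc}(B)$. If $\LL_{q(x)}U(x)=g(x)$ in $B$, then
$$\|U\|_{C^{\kappa+\gamma}(B_{1/4}(x_0))}\le C\big(\|U\|_*+\|g\|_{C^\theta(B)}\big),$$
with $C$ depending on $\|q\|_{C^\theta(B)}$. If $q\equiv0$, the norm of $g$ can be replaced by its seminorm.
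\end{lem}

\begin{proof}
By \eqref{tail}, this is the interior Schauder estimate for $L_{q(x)}$ (see \cite[Chapter 2]{FR}) applied to $\eta U$. If $q\equiv0$, testing the equation with a bump function bounds an average of $g$ by $C\|U\|_*$.
\end{proof}

\begin{lem}\label{liou}
Let $Z$ be continuous, with $\|Z\|_*<\infty$, $Z=0$ in $\{x_m\le0\}$ and $\LL Z=0$ in $\{x_m>0\}$. Then $Z=(x_m)_+^\sigma\,b\cdot x$ for some $b\in\R^m$.
\end{lem}

\begin{proof}
By \eqref{tail}, (L3) and scaling, $[Z]_{C^\sigma(B_R)}\le CR^{1+\gamma}$ for $R\ge1$. As $1+\gamma<2\sigma$, (L3) gives $Z(\cdot+\tau)-Z=c(\tau)(x_m)_+^\sigma$ whenever $\tau_m=0$. The function $c$ is additive and continuous, hence linear. After subtracting $(x_m)_+^\sigma c(x_1,\dots,x_{m-1})$, we may assume that $Z$ depends only on $x_m$. Lemma \ref{int}, rescaled, gives $|\p_mZ|\le C\varpi(x_m)/x_m$. So (L3) applies to $\p_mZ$, and $Z$ is a multiple of $h$.
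\end{proof}

The next proposition is the main estimate of this section. Let $\Pi$ be the cone of functions $(b\cdot x)_+^\kappa$, $b\in\R^m$, and let
$$D(U,r):=\min_{p\in\Pi}\|U-p\|_{L^\infty(B_r)}.$$

\begin{prop}\label{camp}
Let $U\in C^{1,\beta}_{loc}(\R^m)$ satisfy $|U|\le|x|^{\kappa-\gamma}$ in $\R^m$ and
$$\min\{\LL U-g,\,U-\phi\}=0\quad\text{in }B_1.$$
Assume that $g$ is continuous with $|g|\le|x|^\theta$, that $\phi(0)=0$, $\nabla\phi(0)=0$, and that $\phi$ satisfies \eqref{mod} with $M=1$. Then
$$D(U,r)\le C(n,s)\,r^\kappa\omega(r)\quad\text{for all }r>0.$$
\end{prop}

\begin{proof}
\textbf{Step 1 -- Rescaling.} For $\eps\in(0,1)$ let $\rho(r)=r^\kappa\omega(r)+\eps r^{\kappa-\gamma}$. Then $\rho(tr)\le\varpi(t)\rho(r)$ for all $t,r>0$, and $S:=\sup_rD(U,r)/\rho(r)$ is finite. It suffices to bound $S$ in terms of $n$ and $s$ only.

If this is impossible, there are data $U_j,\omega_j,\eps_j$ with $S_j\to\infty$, and radii $r_j$ with $D(U_j,r_j)\ge\frac12S_j\rho_j(r_j)$. The bound on $|U_j|$ forces $r_j\to0$. The functions $V_j:=U_j(r_j\,\cdot)/(S_j\rho_j(r_j))$ satisfy
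\begin{equation}\label{far}
D(V_j,1)\ge\tfrac12,\qquad D(V_j,t)\le\varpi(t)\quad\text{for all }t>0.
\end{equation}
They solve $\min\{\LL V_j-g_j,V_j-\phi_j\}=0$ in $B_{1/r_j}$, where $\phi_j\to0$ in $C^{1,\sigma}_{loc}$ and $|g_j|\le|x|^\theta/S_j$.

Let $p_{j,t}$ attain $D(V_j,t)$. By homogeneity, $\|p_{j,2t}-p_{j,t}\|_{L^\infty(B_1)}\le C\max\{t^\gamma,t^{-\gamma}\}$. Summing over the dyadic radii between $1$ and $t$ gives $\|V_j-p_{j,1}\|_*\le C$. After a rotation $p_{j,1}=a_jh$ with $a_j\ge0$, so
$$Z_j:=V_j-a_jh\quad\text{satisfies}\quad\|Z_j\|_*\le C.$$
Along a subsequence, either $a_j$ is bounded or $a_j\to\infty$.

\smallskip
\textbf{Step 2 -- Bounded coefficients.} Here $\|V_j\|_*\le C$. By \eqref{tail} and (L1), a subsequence converges locally uniformly to a function $V$ with $\|V\|_*\le C$ and $\min\{\LL V,V\}=0$ in $\R^m$. Applying (L1) to the rescalings of $V$, we find $V\in C^{1,\sigma}_{loc}$ and $|\nabla V|\le C(1+|x|)^{\sigma+\gamma}$.

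By \eqref{far}, $V\not\equiv0$. Since $V(0)=0$, (L2) applies to a translate of $V$, and $V=(b\cdot x-t)_+^\kappa$ with $b\ne0$, $t\ge0$. By \eqref{Lh} and $\LL V(0)=0$,
$$\LL V=c\big[(b\cdot x-t)_-^{1-\sigma}-t^{1-\sigma}\big].$$
This vanishes in $\{V>0\}$, so $t=0$. Thus $V\in\Pi$, contradicting \eqref{far}.

\smallskip
\textbf{Step 3 -- Unbounded coefficients.} On compact subsets of $\{x_m>0\}$ we have $V_j\to\infty$, hence $\LL Z_j=g_j\to0$. By interior estimates, a subsequence of $Z_j$ converges locally uniformly there. We claim that for every $R$,
\begin{equation}\label{small}
\lim_{\eps\to0}\,\limsup_{j\to\infty}\,\sup_{B_R\cap\{x_m\le\eps\}}|Z_j|=0.
\end{equation}
Let $\delta_j\to0$ bound $|g_j|$ and $|\phi_j|$ in $B_{R+6}$. In this ball,
\begin{equation}\label{sub}
\pm\LL Z_j\le\delta_j-a_jc_0(x_m)_-^{1-\sigma}\quad\text{where }\pm Z_j>\delta_j.
\end{equation}
Indeed, $Z_j>\delta_j$ implies $V_j>\phi_j$, while $Z_j<-\delta_j$ implies $a_jh>0$, that is, $x_m>0$.

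Take a bounded continuous $\zeta\ge0$ with $\zeta=0$ in $B_1$, $\zeta\ge1$ outside $B_2$ and $L\zeta\ge1$ in $B_4\setminus\ov B_1$. A large multiple of the solution of a Dirichlet problem in this annulus will do. Its mollification $\zeta_\eps$ at scale $\eps<\frac12$ satisfies $\zeta_\eps\ge1$ outside $B_3$, $L\zeta_\eps\ge1$ in $B_3\setminus B_{1+\eps}$, and $|L\zeta_\eps|\le C_\eps$.

Let $\eta$ be a cutoff equal to $1$ in $B_{2R+12}$. By \eqref{tail} there is $K=K(R)$ such that $|\eta Z_j|\le K$, and $|L(\eta Z_j)-\LL Z_j|\le K-1$ in $B_{R+6}$. Given $x^0\in B_R$ with $x^0_m\le\eps$, set $x^1=x^0-(1+3\eps)e_m$. Suppose that
$$\pm\eta Z_j-\delta_j-K\zeta_\eps(\cdot-x^1)$$
is positive somewhere. Then it has a positive maximum at some $x\in B_3(x^1)$, and \eqref{sub} gives
$$KL\zeta_\eps(x-x^1)\le K-1+\delta_j-a_jc_0(x_m)_-^{1-\sigma}.$$
For large $j$ this fails outside $B_{1+\eps}(x^1)$, where $L\zeta_\eps\ge1$. It also fails inside that ball, where $x_m\le-\eps$, because $a_j\to\infty$. Hence $|Z_j(x^0)|\le\delta_j+K\sup_{B_{1+4\eps}}\zeta$ for large $j$, uniformly in $x^0$. This proves \eqref{small}.

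Consequently $Z_j\to Z$ locally uniformly in $\R^m$, and Lemma \ref{liou} gives $Z=(x_m)_+^\sigma\,b\cdot x$. The functions
$$p_j:=a_j\Big(x_m+\frac{b\cdot x}{\kappa a_j}\Big)_+^\kappa\in\Pi$$
satisfy $p_j-a_jh\to Z$ uniformly in $B_1$. Thus $D(V_j,1)\to0$, contradicting \eqref{far}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
If $\Gamma\cap B_{1/8}=\emptyset$, then $u=\varphi$ in $B_{1/8}$ and we are done. Assume otherwise. For $z\in\Gamma\cap B_{1/2}$ let
$$q=\nabla u(z)=\nabla\varphi(z),\qquad U_z(\xi):=u(z+\xi)-u(z)-q\cdot\xi.$$
By continuity, $L_qu(z)=k(z)$. So, with $x=z+\xi$, equation \eqref{eq2} becomes
\begin{equation}\label{frozen}
\min\{\LL_qU_z(\xi)-g(\xi),\,w(x)\}=0,\qquad|g(\xi)|\le C|\xi|^\beta,
\end{equation}
where $g(\xi)=(L_q-L_{\nabla u(x)})u(x)+k(x)-k(z)$. After a linear change of variables and division by a constant, Proposition \ref{camp} applies. It yields $p_{z,r}\in\Pi$ with
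\begin{equation}\label{pr}
\|U_z-p_{z,r}\|_{L^\infty(B_r)}\le Cr^\kappa\omega(r),\qquad\|p_{z,2r}-p_{z,r}\|_{L^\infty(B_1)}\le C\omega(r).
\end{equation}
Summing, we get $|U_z(\xi)|\le C|\xi|^\kappa\Lambda(|\xi|)$. Since $\Lambda(td)\le\Lambda(d)+|\log t|$, it follows that $\|U_z(d\,\cdot)\|_*\le Cd^\kappa\Lambda(d)$.

Let $x_1\in B_{1/8}$ and $d=\dist(x_1,\Gamma)=|x_1-z|$, with $z\in\Gamma$. We claim that
\begin{equation}\label{whit}
|\nabla u(x_1)-\nabla u(z)|\le Cd^\sigma\Lambda(d),\qquad[\nabla u]_{C^\sigma(B_{d/4}(x_1))}\le C\Lambda(d).
\end{equation}
If $w(x_1)=0$, then $u=\varphi$ in $B_d(x_1)$, and this follows from \eqref{mod}. Otherwise, for $x=z+\xi\in B_d(x_1)$,
\begin{equation}\label{var}
\LL_{\nabla u(x)}U_z(\xi)=k(x)-L_{\nabla u(x)}u(z).
\end{equation}
The right side is a $C^\beta$ function of $x$ which vanishes at $z$. So in the equation for $U_z(d\,\cdot)$ the right side has $C^\theta$ norm at most $Cd^{2\sigma+\beta}\le Cd^{\kappa+\gamma}$. Lemma \ref{int} now gives \eqref{whit}.

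Finally, let $x_1,x_2\in B_{1/8}$ have distances $d_1\ge d_2$ from $\Gamma$, attained at $z_1,z_2$. If $|x_1-x_2|<d_1/4$, we use the second bound in \eqref{whit} and the monotonicity of $\Lambda$. Otherwise $d_1$, $d_2$ and $|z_1-z_2|$ are at most $9|x_1-x_2|$. We then use the first bound twice, together with \eqref{mod} between $z_1$ and $z_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
We construct $u$ and $\varphi$ for $m=1$. Adding dummy variables multiplies the fractional curvature by a positive constant.

\smallskip
\textbf{Step 1 -- A linear example.} For $g$ supported in $[-1,1]$, let $Ig$ be the convolution of $g$ with the fundamental solution $-c|x|^{2\sigma-1}$ of $L$, minus its tangent line at $0$. Then $LIg=g$ and $\|(Ig)'\|_{C^{\sigma+\gamma}(\R)}\le C\|g\|_{C^\theta}$.

Fix $0\le\eta\in C_c^\infty(-1,1)$ equal to $1$ in $[-\frac12,\frac12]$, and let $u_1=I(c_0x_-^{1-\sigma}\eta)$. By \eqref{Lh}, $u_1-h$ is smooth. Therefore $u_1'\in C^\sigma(\R)$ and
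$$u_1'(x)=\kappa x^\sigma+O(x)\ \text{ for }0<x<1,\qquad|u_1''(x)|\le C(1+|x|)^{2\sigma-3}\ \text{ for }x<0.$$
Define
$$u_0(x):=\int_0^1\omega(t)\,t^\kappa u_1(x/t)\,\frac{dt}t.$$
Then $u_0'\in C^\beta(\R)$, $Lu_0\ge0$, and $Lu_0=0$ for $x\ge0$. We split the integral at $t=|x|$, and use $\omega(t)\le\omega(|x|)\max\{1,(t/|x|)^\gamma\}$. For $|x|<1$ this gives
$$u_0'(x)=\kappa x^\sigma\Lambda(x)+O(x^\sigma)\ \text{ if }x>0,\qquad|u_0''(x)|\le C|x|^{\sigma-1}\omega(|x|)\ \text{ if }x<0.$$
As $t^{\sigma-1}\omega(t)$ is nonincreasing, $u_0'$ has modulus of continuity $Cr^\sigma\omega(r)$ on $[-1,0]$.

\smallskip
\textbf{Step 2 -- The nonlinear correction.} The set
$$\mathcal K=\{v:\ v(0)=v'(0)=0,\ \|v'\|_{C^{\sigma+\gamma}(\R)}\le\eps\}$$
is convex and compact in $C^1_{loc}(\R)$. For $v\in\mathcal K$ put $u=\eps u_0+v$ and $Tv=-I(\eta\,\RR u/F'(u'))$. The map $T$ is continuous by dominated convergence. Lemma \ref{para} gives $\|(Tv)'\|_{C^{\sigma+\gamma}}\le C\eps^2$. For small $\eps$, Schauder's theorem provides a fixed point. When $m=1$ we have $L_q=F'(q)L$, so at the fixed point
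$$\HH u=F'(u')Lu+\RR u=\eps F'(u')Lu_0\quad\text{in }(-\tfrac12,\tfrac12).$$
Let $\varphi=u$ for $x\le0$ and $\varphi=0$ for $x>0$. This obstacle satisfies \eqref{mod}. Since $\Lambda(0+)=\infty$, for small $x>0$ we have $u'(x)\ge cx^\sigma\Lambda(x)$, and in particular $u>\varphi$.

\smallskip
\textbf{Step 3 -- Minimality.} We calibrate $E=\{x_n<u\}$ by its vertical translates, as in \cite{Ca,P}. Let $E'$ be a competitor in a small ball $\BB_\delta$. Set $\ell=u-x_n$ and $\zeta(X,Y)=\operatorname{sgn}(\ell(X)-\ell(Y))$. Then
$$|\chi_{E'}(X)-\chi_{E'}(Y)|\ge\zeta(X,Y)(\chi_{E'}(X)-\chi_{E'}(Y)),$$
with equality when $E'=E$. Subtract the two relations, integrate against $|X-Y|^{-n-2s}$ over $|X-Y|>t$, and let $t\to0$. The integrals $\int_{|X-Y|>t}\zeta(X,Y)|X-Y|^{-n-2s}dY$ converge uniformly to $H_E(x,u(x))$. Hence
$$\mathcal P^s_{\BB_\delta}(E')-\mathcal P^s_{\BB_\delta}(E)\ge\int_{\BB_\delta}(\chi_{E'}-\chi_E)(X)\,H_E(x,u(x))\,dX.$$
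The integrand vanishes for $x_1>0$. It is nonnegative for $x_1\le0$, where $E=\OO\subset E'$. So a dilation of $E$ is the required solution.
\end{proof}

\section{The free boundary}

From now on $x=(x',x_m)$ and $B_r^+=B_r\cap\{x_m>0\}$.

\begin{proof}[Proof of the expansion and of (i) in Theorem \ref{T3}]
By \eqref{pr} and \eqref{dini}, $p_{z,r}$ converges as $r\to0$ to some $p_z(\xi)=(b(z)\cdot\xi)_+^\kappa$, and for $|\xi|\le1$
\begin{equation}\label{exp}
|U_z(\xi)-p_z(\xi)|+|w(z+\xi)-p_z(\xi)|\le C|\xi|^\kappa\int_0^{|\xi|}\frac{\omega(t)}t\,dt.
\end{equation}
Thus $z\mapsto p_z$ is the uniform limit of the continuous maps $z\mapsto r^{-\kappa}w(z+r\,\cdot)$. So $b$ is continuous, and $z$ is regular exactly when $b(z)\ne0$.

Suppose that $b(0)$ is a positive multiple of $e_m$. For $z,\bar z\in\Gamma$ near $0$, \eqref{exp} gives $b(z)\cdot(\bar z-z)\le o(|\bar z-z|)$ uniformly. Exchanging the two points, we obtain
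\begin{equation}\label{tang}
|b(z)\cdot(\bar z-z)|=o(|\bar z-z|).
\end{equation}

Next let $w(x_1)>0$ with $x_1$ near $0$, and let $z\in\Gamma$ be a nearest point, at distance $d$. By \eqref{frozen}, $|\LL_qU_z|\le C|\xi|^\beta$ in $B_d(x_1-z)$. Since $\beta>1-\sigma$, blowing up gives $\LL_qp_z=0$ in $\{\xi\cdot(x_1-z)>0\}$. By \eqref{Lh}, this forces
\begin{equation}\label{normal}
x_1=z+d\,\nu(z),\qquad\nu:=b/|b|.
\end{equation}
By \eqref{tang} and \eqref{normal}, $w=0$ near $0$ in the cone $\{x_m<-|x'|\}$. By \eqref{exp}, $w>0$ near $0$ in $\{x_m>|x'|\}$. Hence every line parallel to $e_m$ and close to $0$ meets $\Gamma$ near $0$, and by \eqref{tang} it does so only once. So $\Gamma$ is a $C^1$ graph with normal $\nu$, and $\{w>0\}$ is the region above it.
\end{proof}

For the rest of this section $\varphi$ is smooth, so we take $\omega(r)=\min\{r^\gamma,1\}$. We continue to assume that $b(0)=|b(0)|e_m\ne0$.

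For $D=B_R$ or $D=B_R^+$, let $\WW(D)$ be the space of continuous functions with finite norm
$$\|g\|_{\WW}:=\|g\|_{L^\infty}+\sup_{y\ne z}\frac{(|y-z|+|y_m|+|z_m|)^\sigma}{|y-z|^{\sigma+\gamma}}\,|g(y)-g(z)|.$$
An equivalent norm is
$$\|g\|_{C^\gamma(D)}+\sup_{y\in D}|y_m|^\sigma[g]_{C^{\sigma+\gamma}(D\cap B_{|y_m|/4}(y))}.$$
Let $\VV(D)$ be the space of $v$ with $v,\nabla v\in\WW(D)$. Both spaces are Banach algebras, and $h\in\VV$. The reflection
$$\mathcal Ev(y',y_m)=4v(y',-y_m/2)-3v(y',-y_m),\qquad y_m<0,$$
is a bounded extension operator from $\VV(B_3^+)$ to $\VV(B_3)$. We will use the standard fact that, in a Lipschitz domain, a uniform bound for a H\"older seminorm on Whitney balls gives a bound up to the boundary.

\begin{lem}\label{hodo}
Let $W_r(x):=w(rx)/(r|b(0)|)^\kappa$. For small $r$ there is $v_r\in\VV(B_3^+)$, with $\|v_r\|_\VV\le Cr^\gamma$, such that
$$W_r\circ\Phi_r=h\quad\text{in }B_3,\qquad\text{where }\ \Phi_r(y):=y+\mathcal Ev_r(y)\,e_m.$$
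\end{lem}

\begin{proof}
Let $x_1,z,d$ be as in \eqref{normal}. By \eqref{Lh}, $\LL_qp_z=0$ in $B_d(x_1-z)$ for every $q$. So $U_z-p_z$ also solves \eqref{var}. By \eqref{exp}, $\|(U_z-p_z)(d\,\cdot)\|_*\le Cd^{\kappa+\gamma}$. Lemma \ref{int} and the smoothness of $\varphi$ give
$$\|d^{-\kappa}w(z+d\,\cdot)-p_z\|_{C^{\kappa+\gamma}(B_{1/4}(\nu(z)))}\le Cd^\gamma.$$
On this ball $p_z$ is bounded below. Hence $\varrho:=w^{1/\kappa}$ satisfies, for small $d$,
$$|\nabla\varrho(x_1)-b(z)|\le Cd^\gamma,\qquad[\nabla\varrho]_{C^{\sigma+\gamma}(B_{d/4}(x_1))}\le Cd^{-\sigma}.$$
In particular $\varrho$ is $C^{1,\gamma}$ up to $\Gamma$, and $\nabla\varrho=b$ on $\Gamma$.

The map $x\mapsto(x',\varrho(x)/|b(0)|)$ is therefore a $C^{1,\gamma}$ diffeomorphism between neighborhoods of $0$ in $\ov{\{w>0\}}$ and in $\{y_m\ge0\}$. Its differential at $0$ is the identity. Write its inverse as $y+v(y)e_m$. Then $\nabla v$ is a smooth function of $\nabla\varrho$, and $y_m$ is comparable to $d$. So $v\in\VV$ near $0$, with $v(0)=0$ and $\nabla v(0)=0$. Take $v_r=v(r\,\cdot)/r$. The identity also holds for $y_m<0$, since $\Phi_r$ sends such points below the free boundary of $W_r$.
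\end{proof}

We turn to the operator in the variable $y$. Let $\iota(y)=(y,0)\in\R^n$. For $\zeta\in\mathbb C^n$ in a thin conic neighborhood of $\R^n\setminus\{0\}$, let $\langle\zeta\rangle=(\sum\zeta_i^2)^{1/2}$. Define
$$\TT[X,J](y):=\pv\int_{B_3}\frac{h(y)-h(z)}{\langle X(y)-X(z)\rangle^N}\,J(z)\,dz,\qquad y\in B_1^+.$$

\begin{lem}\label{key}
For small $\eps_0$, the map $\TT$ is holomorphic from
$$\{X\in\VV(B_3;\mathbb C^n):\|X-\iota\|_\VV<\eps_0\}\times\WW(B_3;\mathbb C)\quad\text{into}\quad C^\theta(\ov{B_1^+};\mathbb C).$$
\end{lem}

\begin{proof}
We show that $\|\TT[X,J]\|_{C^\theta}\le C$ when $\|J\|_\WW\le1$. Step 1 writes each value $\TT[X,J](y)$ as an absolutely convergent integral, holomorphic in $(X,J)$. The lemma then follows from the bound and Cauchy's formula.

\smallskip
\textbf{Step 1 -- Unit scale.} Let $\alpha=\sigma+\gamma$ and $\hat h=(1+y_m)^\kappa$. Suppose that $\|D\hat X-D\iota\|_{C^\alpha(B_{1/2})}\le C\eps_0$ and $\|\hat J\|_{C^\alpha(B_{1/2})}\le C$. We claim that
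$$\mathcal S[\hat X,\hat J](y):=\pv\int_{B_{1/2}}\frac{\hat h(y)-\hat h(z)}{\langle\hat X(y)-\hat X(z)\rangle^N}\,\hat J(z)\,dz$$
is bounded in $C^\theta(B_{1/4})$. The region $|z-y|>\frac18$ contributes a Lipschitz function. For $z=y+\xi$ with $|\xi|\le\frac18$ and $e=\xi/|\xi|$, the integrand is $|\xi|^{-m-2s}P(y,\xi)$, where
$$P=-\hat J(y+\xi)\Big(\int_0^1\nabla\hat h(y+t\xi)\cdot e\,dt\Big)\Big\langle\int_0^1D\hat X(y+t\xi)e\,dt\Big\rangle^{-N}.$$
Let $P_0$ be the same expression with all functions evaluated at $y$. It is odd in $\xi$, so we may replace $P$ by $P-P_0$. We have $|P-P_0|\le C|\xi|^\alpha$, and $P$, $P_0$ are uniformly $C^\alpha$ in $y$. The claim follows from
$$\int\frac{\min\{|\xi|,|y_1-y_2|\}^\alpha}{|\xi|^{m+2s}}\,d\xi=C|y_1-y_2|^{\alpha-2s},\qquad\alpha-2s=\theta.$$

\smallskip
\textbf{Step 2 -- Freezing the kernel.} Step 1 bounds $\TT[X,J]$ at $e_m/2$. So it suffices to bound its $C^\theta$ seminorm in $B:=B_{d/4}(y^0)$, for $y^0\in B_1^+$ and $d=y^0_m$. Set $A=DX(y^0)$, $J_0=J(y^0)$ and
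$$K(y,z)=J(z)\langle X(y)-X(z)\rangle^{-N},\qquad K^0(\xi)=J_0\langle A\xi\rangle^{-N}.$$
We write $\TT[X,J]=T_0+T_1+T_2$, where
$$T_0(y)=\pv\int_{B_3}(h(y)-h(z))K^0(y-z)\,dz.$$
The terms $T_1$ and $T_2$ are the integrals of $(h(y)-h(z))(K(y,z)-K^0(y-z))$ over $B_{d/2}(y^0)$ and over $B_3\setminus B_{d/2}(y^0)$, respectively.

The kernel $K^0$ is even and homogeneous of degree $-N$. Polar coordinates and the one-dimensional identity $(-\Delta)^\sigma t_+^\sigma=0$ for $t>0$ give
$$\pv\int_{\R^m}(\nabla h(y)-\nabla h(z))K^0(y-z)\,dz=0\quad\text{for }y_m>0.$$
Thus $\nabla T_0$ consists only of an integral over $\p B_3$ and an integral over $\R^m\setminus B_3$. Both are bounded in $B$.

\smallskip
\textbf{Step 3 -- The two errors.} Let $y\in B$ and $\rho=|z-y^0|\ge d/2$. Since $DX,J\in C^\gamma$,
$$|K-K^0|+\rho|\nabla_y(K-K^0)|\le C\rho^{\gamma-N},\qquad|h(y)-h(z)|+\rho|\nabla h(y)|\le C\rho^\kappa.$$
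Hence $|\nabla T_2|\le C\int_{d/2}^\infty\rho^{\gamma-\sigma-1}d\rho=Cd^{\theta-1}$ in $B$, and $[T_2]_{C^\theta(B)}\le C$.

For $T_1$, put $\hat X(y)=(X(y^0+dy)-X(y^0))/d$ and $\hat J(y)=J(y^0+dy)$. Identifying $A$ with a linear map, we have
$$T_1(y^0+d\,\cdot)=d^{1-\sigma}\big(\mathcal S[\hat X,\hat J]-\mathcal S[A,J_0]\big).$$
By the definition of $\WW$, $\|D\hat X-A\|_{C^\alpha(B_{1/2})}\le C\eps_0d^\gamma$ and $\|\hat J-J_0\|_{C^\alpha(B_{1/2})}\le Cd^\gamma$. So by Step 1 the map
$$t\mapsto\mathcal S\big[A+td^{-\gamma}(\hat X-A),\ J_0+td^{-\gamma}(\hat J-J_0)\big]\in C^\theta(B_{1/4})$$
is bounded and holomorphic for $|t|<2$. Its values at $t=d^\gamma$ and $t=0$ therefore differ by at most $Cd^\gamma$. As $1-\sigma+\gamma=\theta$, this gives $[T_1]_{C^\theta(B)}\le C$.
\end{proof}

Let $\mathcal X$ be the Banach space of real $v\in\VV(B_3^+)$ which vanish outside $B_{1/4}$. We extend them by zero to the upper half-space.

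\begin{lem}\label{coer}
If $v\in\mathcal X$ and $g:=L\big((y_m)_+^\sigma v\big)$ belongs to $C^\theta(\ov{B_1^+})$, then $\|v\|_\VV\le C\|g\|_{C^\theta(\ov{B_1^+})}$.
\end{lem}

\begin{proof}
Assume $\|g\|_{C^\theta}\le1$. By (L4) in a smooth domain between $B_{3/4}^+$ and $B_1^+$, we have $\|v\|_{C^{1,\gamma}}\le C$. Let $y^0=z+de_m\in B_{1/2}^+$ with $z_m=0$, and set
$$U(\xi)=(\xi_m)_+^\sigma\big(v(z+\xi)-v(z)-\nabla v(z)\cdot\xi\big).$$
Then $|U|\le C|\xi|^{\kappa+\gamma}$. By \eqref{Lh} and the remark after it, $\LL U-g(z+\cdot)$ is constant in $B_{d/2}(de_m)$. Lemma \ref{int} with $q\equiv0$ gives $\|U(d\,\cdot)\|_{C^{\kappa+\gamma}(B_{1/4}(e_m))}\le Cd^{\kappa+\gamma}$. Dividing by $(d\xi_m)^\sigma$ and scaling back, we get $[\nabla v]_{C^{\sigma+\gamma}(B_{d/4}(y^0))}\le Cd^{-\sigma}$.
\end{proof}

The operator in Lemma \ref{coer} is not onto. We therefore use the following substitute for the implicit function theorem.

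\begin{lem}\label{ift}
Let $\mathcal X,\mathcal Y$ be Banach spaces, and let $\FF(v,\mu)\in\mathcal Y$ be smooth (resp.\ analytic) for $v\in\mathcal X$, $\mu\in\R^l$ with $\|v\|,|\mu|<\eps$. Suppose that $\|D_v\FF-\mathcal A\|\le c$ on this set, where $\mathcal A$ is linear, $c>0$ and $\|\mathcal Av\|\ge2c\|v\|$. If $\|v(\mu)\|<\eps$ and $\FF(v(\mu),\mu)$ is constant for $|\mu|<\eps$, then $\mu\mapsto v(\mu)$ is smooth (resp.\ analytic) near $0$.
\end{lem}

\begin{proof}
We have
$$c\|v(\mu)-v(\bar\mu)\|\le\|\FF(v(\mu),\bar\mu)-\FF(v(\bar\mu),\bar\mu)\|=\|\FF(v(\mu),\bar\mu)-\FF(v(\mu),\mu)\|,$$
so $v(\bar\mu)-v(\mu)=O(|\bar\mu-\mu|)$. By Taylor's formula, $D_v\FF\,[v(\mu+te)-v(\mu)]/t\to-D_\mu\FF\,e$ as $t\to0$. Since $D_v\FF$ is bounded below, the difference quotients are Cauchy. Hence $\p_ev$ exists and $D_v\FF\,\p_ev=-D_\mu\FF\,e$. In the same way, a solution $z(\mu)$ of $A(\mu)z(\mu)=g(\mu)$ is $C^k$ whenever $A$, $g$ are $C^k$ and $A$ is bounded below. By induction, $v$ is smooth.

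In the analytic case, $\|D^j\FF\|\le j!K^j$ near $(v(0),0)$ for all $j\ge1$. For small $\mu$ and $|e|=1$, let $z_k$ be the Taylor coefficients of $t\mapsto(v(\mu+te),\mu+te)$ at $t=0$. Then $\|z_1\|\le C$, and for $k\ge2$ the chain rule gives
$$c\|z_k\|\le\sum_{j=2}^kK^j\sum_{\substack{k_1+\dots+k_j=k\\k_i\ge1}}\|z_{k_1}\|\cdots\|z_{k_j}\|.$$
So $\sum_{k\ge1}\|z_k\|t^k$ is majorized by the solution of $a=Ct+c^{-1}\sum_{j\ge2}(Ka)^j$ with $a(0)=0$, which is analytic near $t=0$. Hence $\|\p_e^kv\|\le k!\,C^k$ uniformly near $0$.
\end{proof}

\begin{proof}[Proof of (ii) and (iii) in Theorem \ref{T3}]
We treat both cases together. In case (iii), read ``analytic'' for ``smooth'', except for cutoff functions.

\smallskip
\textbf{Step 1 -- The rescaled equation.} First, $\HH\varphi$ is smooth near $0$. In the analytic case, substitute $y=\xi+\eta(\xi)x$ in its definition, where $\eta$ is a cutoff with small support and equal to $1$ near $0$. After symmetrizing in $\xi$ near $0$, the integrand is holomorphic for small complex $x$, with an integrable bound.

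Let $\lambda=|b(0)|^\kappa r^\sigma$, $\varphi_r=\varphi(r\,\cdot)/r$ and
$$k_r(x,t,\xi):=\int_0^1\big|\big(x-\xi,\ \varphi_r(x)-\varphi_r(\xi)+\tau\lambda(t-W_r(\xi))\big)\big|^{-N}d\tau.$$
In \eqref{eq} write $\HH u=\HH\varphi+\int_0^1\frac d{d\tau}\HH(\varphi+\tau w)\,d\tau$, and rescale. With $D_r=\Phi_r(B_3)$, we obtain in $B_2\cap\{W_r>0\}$
\begin{equation}\label{resc}
\pv\int_{D_r}(W_r(x)-W_r(\xi))\,k_r(x,W_r(x),\xi)\,d\xi+\tilde G_r(x,W_r(x))=0,
\end{equation}
where
\begin{align*}
\tilde G_r(x,t)={}&\int_{\R^m\setminus D_r}(t-W_r(\xi))\,k_r(x,t,\xi)\,d\xi\\
&+\frac{r^{2s}}\lambda\big[\HH\varphi(rx)+f(rx,\varphi(rx)+r\lambda t)\big].
\end{align*}
For small $r$, the function $G_r:=\tilde G_r-\tilde G_r(0,0)$ is smooth on $\{|x|\le2,\ |t|\le2\}$. As $r\to0$, it converges there in every $C^j$ to
$$G_0(x,t)=\int_{\R^m\setminus B_3}\Big[\frac{t-h(\xi)}{|x-\xi|^N}+\frac{h(\xi)}{|\xi|^N}\Big]d\xi.$$
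Indeed, $W_r\to h$ and $|W_r|\le C|\xi|^\kappa$. So the derivatives of positive order of the integrand converge and are dominated by $C|\xi|^{\sigma-N}$. The derivatives of the second term of $\tilde G_r$ are $O(r^{2s+1}/\lambda)=O(r^\sigma)$.

\smallskip
\textbf{Step 2 -- The parameters.} Fix $\eta\in C_c^\infty(B_{1/4})$ equal to $1$ near $0$. For small $\mu\in\R^{m-1}$ and $v\in\mathcal X$, let
$$\Theta_\mu(y)=y+\eta(y)(\mu,0),\qquad\Phi=\Theta_\mu+\mathcal E(v_r+v)\,e_m,$$
and define
$$\FF_r(v,\mu):=\int_0^1\TT\big[(\Phi,\ \varphi_r\circ\Phi+\tau\lambda h),\ \det D\Phi\big]\,d\tau+G_r(\Phi,h)\ \in C^\theta(\ov{B_1^+}).$$
We define $\FF_0$ in the same way, with $v_0=0$, $\varphi_0=0$ and $\lambda=0$.

The map $\Phi$ is affine in $(v,\mu)$. Left composition with a smooth function $g$ is a smooth map on $\VV$ and on $C^\theta$. This follows from Taylor's formula, because these spaces are Banach algebras and $\|g\circ\Phi\|\le C\|g\|_{C^2}$ for bounded $\Phi$. By Lemma \ref{key}, $\FF_r$ is smooth on a neighborhood of $(0,0)$ independent of $r$. Since $v_r\to0$ in $\VV$, and $\varphi_r\to0$, $G_r\to G_0$ in $C^3_{loc}$, the chain rule gives
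\begin{equation}\label{conv}
D_v\FF_r(v,\mu)\to\mathcal A:=D_v\FF_0(0,0)\quad\text{in norm, as }(r,v,\mu)\to0.
\end{equation}

Now take
$$v(\mu):=v_r\circ\Theta_\mu-v_r\in\mathcal X,\qquad\|v(\mu)\|_\VV\le Cr^\gamma.$$
The corresponding $\Phi$ is $C^1$-close to the identity and equals $\Phi_r$ outside $B_{1/2}$. So it is a diffeomorphism from $B_3$ onto $D_r$. In $\ov{B_3^+}$ it equals $\Phi_r\circ\Theta_\mu$, and $\Theta_\mu$ preserves $B_3^+$ and $y_m$. Hence $\Phi$ and $\Phi_r$ also map the lower half-ball onto the same set, and $W_r\circ\Phi=h$ in $B_3$. Substituting $x=\Phi(y)$ and $\xi=\Phi(z)$ in \eqref{resc}, we find
\begin{equation}\label{const}
\FF_r(v(\mu),\mu)=-\tilde G_r(0,0)\quad\text{for all small }\mu.
\end{equation}
The substitution respects the principal value. Indeed, the integrand is an odd function of $z-y$ plus an integrable one. The set $\{|\Phi(z)-\Phi(y)|<\eps\}$ differs from an ellipsoid centered at $y$ by a set of measure $O(\eps^{m+\sigma+\gamma})$. On this set the integrand is $O(\eps^{-m-2s})$, and $\sigma+\gamma>2s$.

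\smallskip
\textbf{Step 3 -- The linearization.} For $v\in\mathcal X$ let $\Phi^t=\mathrm{id}+t\,\mathcal Ev\,e_m$ and $h_t=h\circ(\Phi^t)^{-1}$. Undoing the substitution and using \eqref{Lh}, we get, on any compact subset of $B_1^+$ and for small $t$,
$$\FF_0(tv,0)-\FF_0(0,0)=\big(L(h_t-h)\big)\circ\Phi^t.$$
Thus $L(h_t-h)/t\to\mathcal Av$ locally uniformly in $B_1^+$. On the other hand $(h_t-h)/t\to-\kappa(y_m)_+^\sigma v$ uniformly in $\R^m$. So $\mathcal Av=-\kappa L((y_m)_+^\sigma v)$, and $\mathcal A$ is bounded below by Lemma \ref{coer}.

By \eqref{conv} and \eqref{const}, Lemma \ref{ift} applies to $\FF_r$ for a fixed small $r$. Hence $\mu\mapsto v(\mu)$ is smooth. Evaluating $v(\mu)$ and its gradient at $y=0$, we see that $v_r(\mu,0)$ and $\nabla v_r(\mu,0)$ are smooth in $\mu$. This concludes the proof, since $\Gamma$ is parametrized by $z=r(\mu,v_r(\mu,0))$ and
$$b(z)=\nabla\varrho(z)=|b(0)|\,\frac{(-\nabla_{y'}v_r,\,1)}{1+\p_mv_r}(\mu,0).\qedhere$$
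\end{proof}

\section{The trace of nonlocal minimal graphs}

It remains to check that a point of stickiness is a regular free boundary point.

\begin{proof}[Proof of Corollary \ref{C4}]
\textbf{Step 1 -- Reduction.} Let $x_0\in\p\Omega$ with $\psi(x_0)\ne\psi_0(x_0)$. Near $(x_0,\psi(x_0))$, either $E$ or its complement solves the obstacle problem with $\OO=(\ov\Omega\times\R)^c$. We call this set $E$, and move and dilate it into the position of Section 2. The axis of the cylinder is then spanned by a unit vector $e\in\R^m$, which we orient so that $E\subset E-te$ for $t>0$.

Thus $\p_e\varphi=0$ and $w_t:=w(\cdot+te)-w\ge0$ in $B_2$. Since $\psi$ is smooth in $\Omega$, we have $\p_ew>0$ in $\{w>0\}\cap B_2$. The free boundary corresponds to the graph of the trace, so by \cite{DSV2} it is a $C^{1,\alpha}$ hypersurface through $0$. By Theorem \ref{T3} and the implicit function theorem, it suffices to prove that $b(0)\cdot e\ne0$.

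\smallskip
\textbf{Step 2 -- An inequality for $w_t$.} For $x\in B_1\cap\{w>0\}$ and small $t$,
$$H_{E-te}(x,u(x+te))\ge0=H_E(x,u(x)).$$
We subtract the two integrals. Because $E\subset E-te$, the region outside $B_2\times(-2,2)$ contributes at most $Cw_t(x)$. Integrating vertically in the remaining region, we obtain
\begin{equation}\label{super}
\mathcal M_tw_t(x):=\pv\int_{B_2}(w_t(x)-w_t(y))\,\mathsf k_t(x,y)\,dy+Cw_t(x)\ge0.
\end{equation}
Here $\mathsf k_t=\int_0^1\big(|x-y|^2+(u^\tau(x)-u^\tau(y))^2\big)^{-N/2}d\tau$, with $u^\tau=u+\tau w_t$. This kernel differs from an average of kernels $K_q(x-y)$, $|q|\le C$, by $O(|x-y|^{\beta-N})$, uniformly in $t$.

\smallskip
\textbf{Step 3 -- A barrier.} Choose a $C^{1,\alpha}$ domain $D\subset B_{1/2}\cap\{w>0\}$ with $0\in\p D$. Let $d$ be a regularized distance to $\p D$, extended by $0$ outside $D$, and let $\phi=d^{\sigma+\gamma/2}$. Near $\p D$ we have $L_q\phi\le-c\,d^{\gamma/2-\sigma}$, uniformly for $|q|\le C$ (see \cite{RS2}). This follows by blow-up from $L(x_m)_+^{\sigma+\gamma/2}<0$ in $\{x_m>0\}$. The error in the kernel contributes $O(d^{-\gamma/2})$, and the remaining terms of $\mathcal M_t\phi$ are bounded. Hence $\mathcal M_t\phi<0$ in $\{0<d<\delta\}$, for some $\delta$ independent of $t$.

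On the compact set $\{d\ge\delta\}$ we have $w_t\ge ct\phi$ for small $t$. By \eqref{super}, $w_t-ct\phi$ cannot attain a negative minimum over $\ov B_2$ in $\{0<d<\delta\}$. So $w_t\ge ct\phi$ in $D$, and $\p_ew\ge c\phi$. If $\nu$ is the inner normal to $D$ at $0$, this gives for small $\rho$
$$w(\rho\nu+\tfrac\rho4e)-w(\rho\nu)\ge c\rho^{\kappa+\gamma/2}.$$
If $b(0)\cdot e$ were zero, the left side would be $O(\rho^{\kappa+\gamma})$ by \eqref{exp}. Hence $b(0)\cdot e\ne0$.
\end{proof}

\end{document}
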